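\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\caX}{\mathcal X}
\newcommand{\caS}{\mathcal S}
\newcommand{\caH}{\mathcal H}
\newcommand{\caT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Localization and Poisson Statistics of Deformed Matrices\\ with Polylogarithmic Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

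\begin{document}
\maketitle

\begin{abstract}
We study $N\times N$ matrices $H=W+V$, where $W$ is a deterministic Hermitian matrix and $V$ is a diagonal Gaussian matrix whose entries have correlations of size at most $(\log N)^{-100}$. Such a $V$ can be built from polylogarithmically many independent variables. We prove that the eigenvectors of $H$ are localized under the Aizenman--Molchanov condition for independent entries, up to an absolute constant and with no assumption on the geometry of $W$. When the parameter in this condition tends to zero, the local eigenvalue statistics are Poissonian. As a consequence we obtain a localization transition for the exact eigenstates of a system of $n$ quantum spins with polynomially many random couplings, in a transverse field $\Gamma$. Typical eigenstates sit on a single configuration for $\Gamma\ll(n\log n)^{-1}$. For $n^{-1}\ll\Gamma\ll n^{-1/2}$ they do not, while localization persists at energies much larger than $\Gamma n\log n$. We also treat interacting fermions whose one-particle Hamiltonian is a deformed Wigner matrix.
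\end{abstract}

\section{Introduction}

A random diagonal matrix $V$ has localized eigenvectors and Poissonian eigenvalues. A basic question about disordered quantum systems is how much of this survives the addition of a hopping matrix $W$. For a Wigner matrix $W$ and a potential whose density vanishes fast enough at its edge, Lee and Schnelli~\cite{LS} found a coupling above which each extremal eigenvector keeps a weight of order one on a single site, and the extremal eigenvalues follow the order statistics of $V$. They called this \emph{partial localization} and asked how it gives way to delocalization. Much has since been learned about the eigenvectors of deformed Wigner matrices~\cite{vSW,Be,CEH}. For deterministic $W$, the fundamental results are the localization criterion of Aizenman and Molchanov~\cite{AM} and Minami's theorem on Poisson statistics~\cite{Mi}.

All these results use at least one independent random variable per basis vector. An interacting system does not have that much randomness. For $n$ spins the dimension is $N=2^n$, while the number of couplings is a power of $n=\log_2N$. Altshuler, Gefen, Kamenev and Levitov~\cite{AGKL} proposed to treat such a system as an Anderson model on the graph of configurations, and to locate its transition by the formula for a tree with independent energies~\cite{AAT,Ba}. The quantum random energy model~\cite{LPS,MW} builds this independence into its definition, at the price of $2^n$ couplings. With polynomially many couplings the method of~\cite{AM,Mi} fails at the first step. One cannot average over one diagonal entry with the others held fixed, because the others determine it.

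In this paper we show that independence is not needed. It is enough that $V$ is Gaussian with pair correlations at most $(\log N)^{-100}$. Theorem~\ref{thm:local} gives localization whenever
\begin{equation}\label{AMcond}
\frac1{1-s}\max_x\sum_{y\ne x}|w_{xy}|^s\le c
\end{equation}
for some $s\in[\frac12,1-\frac1{\log N}]$, with an absolute constant $c$. Apart from the value of $c$, this is the condition that the fractional moment method requires for independent entries. Theorem~\ref{thm:main} gives Poisson statistics on the scale $1/N$ when the left side of~\eqref{AMcond} tends to zero.

Our main example is the spin Hamiltonian
\begin{equation}\label{spin}
H=\Gamma\sum_{i=1}^n\sigma_i^{\mathrm x}+\frac1{\sqrt{|\caS|}}\sum_{S\in\caS}g_S\prod_{i\in S}\sigma_i^{\mathrm z}\,,
\end{equation}
where the $g_S$ are independent standard Gaussians and $\caS$ is a fixed family of polynomially many subsets of $\{1,\dots,n\}$ with small bias. Theorem~\ref{thm:spin} shows that its exact eigenstates are localized up to $\Gamma=c/(n\log n)$, which is the order predicted by the tree formula, and that partial localization is lost for $\Gamma\gg1/n$. For $n^{-1}\ll\Gamma\ll n^{-1/2}/\log n$ both behaviors occur, at different energies. We are not aware of an earlier interacting Hamiltonian with polynomially many terms for which this threshold has been located up to a logarithm.

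We compare with earlier work. On $\mathbb Z^d$, correlated and deterministic potentials can be handled by multiscale analysis~\cite{vDK,Ch}. That method needs slow volume growth, whereas the hypercube has degree $n$ and diameter $n$. Yin, Nandkishore and Lucas~\cite{YNL} proved localization below a fixed energy density for perturbed error-correcting codes, where it is caused by energy barriers. For disordered chains we refer to~\cite{Im,DGHP} and the recent preprints~\cite{MBL1,MBL2}. These concern quasi-local conserved quantities at fixed coupling, a notion different from the concentration on single configurations studied here; see~\cite{Hu}.

Our results have two main limitations. The products in~\eqref{spin} involve about $n/2$ spins on average, so we do not treat models in which all the disorder is carried by few-body terms. Also, above the threshold we prove only that the return probability vanishes, and not that eigenvectors are completely delocalized.

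We now outline the proofs. For a set $A$ of polylogarithmically many sites, the entries $(v_x)_{x\in A}$ can be varied freely while all other entries move only slightly. This slight motion is still enormous compared with the level spacing. It is harmless, however, if $A$ is \emph{tame}, which means that solutions of the eigenvalue equation outside $A$ are not larger than their boundary values on $A$. The Schur complement on $A$ is then $\diag(v_A)$ plus a function of $v_A$ with a small Lipschitz constant. We show that such a perturbation costs only a constant per site in the average of an inverse determinant (Lemma~\ref{lem:det}).

If $A$ is not tame, paths leaving $A$ have a large total amplitude, and we enlarge $A$ along them. This bounds every principal minor of the resolvent by a sum over forests with tame vertex sets. The sum contains forests far larger than the number of random variables, and these cannot be averaged. We cut them into trees of size about $(\log N)^2$, using Fischer's inequality for $G^*G$. Trees of that size are exactly what the expansion estimates, so the argument closes by continuity in $\im z$.

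To reach individual eigenvalues, we tune finitely many entries of $V$ to exact resonance. A Lipschitz extension, in the spirit of KAM theory, shows that the potential on the remaining sites is again of the type just analyzed. The use of energy denominators as integration variables goes back to~\cite{Im,DGHP} in this context, and the expansion in self-avoiding paths is classical.

Section~\ref{sec:def} contains the model and the results, and Section~\ref{sec:prelim} collects identities. In Section~\ref{sec:poisson} we state the key estimate, Proposition~\ref{prop:key}, and deduce Theorem~\ref{thm:main}. The proposition is proved in Sections~\ref{sec:minors} and~\ref{sec:det}. Section~\ref{sec:local} proves Theorem~\ref{thm:local} and its applications. The regime $\Gamma\gg1/n$ is treated in the Appendix.

\section{Definition and Results}\label{sec:def}

\subsection{Definition of the model}

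\begin{defn}\label{def:model}
Let $\caX$ be a set with $N$ elements. Let $W=(w_{xy})_{x,y\in\caX}$ be a deterministic Hermitian matrix with
\begin{equation}\label{Wbound}
w:=\max_{x\ne y}|w_{xy}|\le1\,,\qquad\max_x|w_{xx}|\le N^2\,.
\end{equation}
Let $V=\diag(v_x)$, where $(v_x)$ is a real centered Gaussian vector with
\begin{equation}\label{cov}
\E v_x^2=1\,,\qquad|\E v_xv_y|\le(\log N)^{-100}\,,\qquad(x\ne y)\,.
\end{equation}
We set $H=(h_{xy}):=W+V$, and denote its eigenvalues and orthonormal eigenvectors by $\mu_\alpha$ and $u_\alpha$.
\end{defn}

The covariance may be degenerate. There are $N$ unit vectors in dimension $O((\log N)^{201})$ whose inner products satisfy~\eqref{cov}, so this many independent variables suffice. We have not tried to optimize the exponent.

For $s\in[\frac12,1)$ and $E\in\R$ we define
\begin{equation}\label{kappa}
d_y:=1+|w_{yy}-E|\,,\qquad K(x,y):=\frac{\one(x\ne y)}{1-s}\Big(\frac{|w_{xy}|}{d_y}\Big)^s,\qquad\kappa(E):=\max_x\sum_yK(x,y)\,.
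\end{equation}
In the theorems, $s$ is any number in $[\frac12,1-\frac1{\log N}]$ and may depend on $N$. We write $\rho$ for the standard Gaussian density and $\rho_w(t):=\max_{|t'-t|\le w}\rho(t')$.

\subsection{Main results}

\subsubsection{Eigenvalue statistics}

\begin{thm}\label{thm:main}
Let $H$ be as in Definition~\ref{def:model}, with $w_{xx}=0$ for all $x$, and assume that $\kappa(0)\to0$ as $N\to\infty$. Let $E$ be independent of $V$ and uniformly distributed on a fixed compact interval $J$ of positive length. Then the point process
\[
\sum_\alpha\delta_{N\rho(E)(\mu_\alpha-E)}
\]
converges in distribution to the Poisson process of intensity one on $\R$.
\end{thm}

\subsubsection{Eigenvector behavior}

We call $x$ a \emph{$\beta$-center} if $H$ has an eigenvector $u$ with $\sum_{y\ne x}|u(y)|\le\beta|u(x)|$. For $\beta<1$, the eigenvectors belonging to distinct centers are linearly independent.

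\begin{thm}\label{thm:local}
There are absolute constants $C,c>0$ such that the following holds for $N\ge C$ and $H$ as in Definition~\ref{def:model}.
\begin{enumerate}
\item[(1)] If $|E|\le2N^2$ and $\kappa(E)\le c$, then for all $x\ne y$,
\begin{equation}\label{correlator}
\E\sum_{\alpha:\,|\mu_\alpha-E|\le1}|u_\alpha(x)||u_\alpha(y)|\le\frac C{(1-s)^2}\sum_{\ell\ge1}(CK)^\ell(x,y)+N^{-10}\,.
\end{equation}
\item[(2)] Let $I\subset[-2N^2,2N^2]$ be an interval on which $\kappa(E)\le\kappa\le c$, and let $N^{-1}\le\beta\le\frac14$. Then for all $x$,
\begin{equation}\label{center}
\p\big(h_{xx}\in I,\ x\text{ is not a }\beta\text{-center}\big)\le\frac{C\kappa}\beta\int_{I+[-w,w]}\rho_w(E-w_{xx})\,\dd E+N^{-10}\,.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The rows of $(CK)^\ell$ sum to at most $(C\kappa(E))^\ell$. Thus~\eqref{correlator} gives exponential dynamical localization in the graph distance of $W$, uniformly in time. The integral in~\eqref{center} is bounded by a constant. Under~\eqref{AMcond}, therefore, all but a small expected fraction of the eigenvectors carry most of their weight on one site.
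\end{rem}

\subsubsection{Many-body systems}

A family $\caS$ of subsets of $\{1,\dots,n\}$, with repetitions allowed, has \emph{bias} at most $\epsilon$ if
\[
\Big|\frac1{|\caS|}\sum_{S\in\caS}(-1)^{|S\cap T|}\Big|\le\epsilon\qquad\text{for every nonempty }T\subset\{1,\dots,n\}\,.
\]
There are explicit families of this kind with $|\caS|=O(n^2/\epsilon^2)$ \cite{NN,AGHP}. We take $\epsilon=n^{-100}$. Then~\eqref{spin}, written in the basis $\caX=\{\pm1\}^n$, satisfies~\eqref{cov}, and $W$ is $\Gamma$ times the adjacency matrix of the hypercube. We measure localization by the return probability
\[
R_x:=\lim_{T\to\infty}\frac1T\int_0^T|\langle e_x,\mathrm e^{-\ii tH}e_x\rangle|^2\,\dd t\,.
\]
It equals $\sum_\alpha|u_\alpha(x)|^4$ if the spectrum is simple, and it is at least $(1+\beta^2)^{-2}$ if $x$ is a $\beta$-center.

\begin{thm}\label{thm:spin}
Let $H$ be given by~\eqref{spin}, where $\caS$ has bias at most $n^{-100}$ and $\Gamma>0$ satisfies $n\Gamma^2\to0$. Let $x$ be any configuration.
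\begin{enumerate}
\item[(1)] If $\Gamma\le c/(n\log n)$ with a small absolute constant $c$, then $\E R_x\ge\frac12$ for large $n$. If $\Gamma n\log n\to0$, then $R_x\to1$ in probability and the conclusion of Theorem~\ref{thm:main} holds.
\item[(2)] If $\Gamma n\to\infty$, then $R_x\to0$ in probability.
\item[(3)] If $\Gamma n\log n\ll E\le\sqrt{2n}$, then $R_x\to1$ in probability conditionally on $v_x\in[E,E+1]$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:local} applies equally if the transverse field is replaced by any sum $\sum_Pc_PP$ of Pauli strings with $\sum|c_P|^s\le c(1-s)$. Diagonal strings need not be counted in this condition, as long as~\eqref{Wbound} holds.

We finally return to deformed Wigner matrices. Consider $1\le n<M$ fermions on $M$ orbitals, with
\begin{equation}\label{fermions}
H=\sum_{a,b=1}^M(\lambda\nu_a\delta_{ab}+\mathrm w_{ab})c_a^*c_b+\frac U{\sqrt{|\caS|}}\sum_{S\in\caS}g_S\prod_{a\in S}(1-2c_a^*c_a)\,.
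\end{equation}
Here $(\mathrm w_{ab})$ is a Wigner matrix with entries bounded by $O(M^{-1/2})$, and the $\nu_a\in[-1,1]$ are i.i.d.\ with a fixed bounded density. Both are independent of $(g_S)$, and $\caS$ has bias at most $M^{-100}$.

\begin{cor}\label{cor:fermions}
If $U\ge\lambda M^{-1/2}$ and $\lambda\gg n\sqrt M(\log M)^2$, then for any occupation basis state $x$ we have $R_x\to1$ in probability as $M\to\infty$.
\end{cor}

Up to the logarithms, this is the coupling at which a typical state with $n\le M/2$ is expected to acquire its first resonant neighbor when the interaction is weak.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The letters $C,c$ denote positive constants, which are absolute unless the context involves further fixed parameters. We assume that $N$ is large and set
\[
L:=\lceil(\log N)^2\rceil\,,\qquad\epsilon:=(\log N)^{-90}\,,\qquad p_y:=\frac1{(1-s)d_y^s}\,,
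\]
so that $K(x,y)=|w_{xy}|^sp_y$ for $x\ne y$. We write $M_{A,B}$ for the submatrix of $M$ with rows in $A$ and columns in $B$, and $M_A:=M_{A,A}$. Empty determinants equal one. The resolvent is $G=(H-z)^{-1}$, with $z=E+\ii\eta$. The weight of a graph $F$ with vertices in $\caX$ is $\omega(F):=\prod|w_{xy}|^s$, the product being over its edges.

\subsection{Minors and resolvent identities}
For $A\subset\caX$ such that $H_{A^c}-z$ is invertible, let
\[
X^A:=-(H_{A^c}-z)^{-1}W_{A^c,A}\,,\qquad\varphi_a^A:=e_a+X^Ae_a\,,\qquad T^A:=H_A-z+W_{A,A^c}X^A\,.
\]
The vector $(H-z)\varphi^A_a$ vanishes outside $A$ and equals $T^Ae_a$ on $A$. For $\eta>0$ we have $G_A=(T^A)^{-1}$ and $G_{A^c,A}=X^AG_A$. If $H'=H-\diag(\delta)$ with $\delta$ real, the resolvent identity gives
\begin{equation}\label{twopoint}
T^A-T'^A=\diag(\delta_A)+X^A(\bar z)^*\diag(\delta_{A^c})X'^A(z)\,,\qquad\|X^A(\bar z)\|=\|X^A(z)\|\,.
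\end{equation}
This formula involves only $H$ and $H'$, and not the matrices between them. It therefore yields Lipschitz bounds on arbitrary sets of parameters.

\begin{lem}\label{lem:paths}
Let $H-z$ be invertible and $|A|=|B|$. Then
\[
|\det G_{B,A}|^s\le\sum_\Pi\omega(\Pi)\,|\det G_{A\cup\Pi}|^s\,.
\]
The sum is over systems $\Pi$ of disjoint self-avoiding paths that join $A\setminus B$ to $B\setminus A$ bijectively and have no interior vertex in $A\cup B$.
\end{lem}

\begin{proof}
By Jacobi's identity, $|\det G_{B,A}|=|\det(H-z)_{A^c,B^c}|/|\det(H-z)|$. Expand the numerator as a sum over bijections $B^c\to A^c$. Each bijection consists of a path system $\Pi$ and a permutation of $(A\cup\Pi)^c$. For fixed $\Pi$, the sum over the permutations is $\pm\det(H-z)_{(A\cup\Pi)^c}$. Now use Jacobi's identity again and the subadditivity of $t\mapsto t^s$.
\end{proof}

We work with the two quantities
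\[
D(A):=|\det G_A|^s\,,\qquad D^+(A):=\big(\det(G^*G)_A\big)^{s/2}\,.
\]
The Cauchy--Binet formula and Fischer's inequality give
\begin{equation}\label{CB}
D(A)\le D^+(A)\le\sum_{|B|=|A|}|\det G_{B,A}|^s\,,\qquad D^+(A\cup A')\le D^+(A)D^+(A')\,,
\end{equation}
for disjoint $A,A'$. Since $G^*G=((H-E)^2+\eta^2)^{-1}$, the quantity $D^+(A)$ is decreasing in $\eta$, and halving $\eta$ multiplies it by at most $2^{|A|}$.

\subsection{Gaussian regression}
Let $v$ be a centered Gaussian vector with variances in $[\frac12,1]$ and off-diagonal covariances at most $\epsilon'$ in absolute value. Let $|A|=k\le1/(4\epsilon')$ and $\theta:=v_A$. The covariance matrix of $\theta$ is diagonally dominant with spectrum in $[\frac14,2]$. Hence $\theta$ has a density bounded by $\mathrm e^{-\|\theta\|^2/4}$, and
\begin{equation}\label{regression}
v_{A^c}=v^\perp+P\theta\,,\qquad\|P\|_{\infty\to\infty}\le4k\epsilon'\,,
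\end{equation}
with $P$ deterministic and $v^\perp$ independent of $\theta$. The covariance matrices of $v^\perp$ and $v_{A^c}$ differ entrywise by at most $4k\epsilon'^2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:poisson}

\subsection{The key estimate}
We need the estimate for a slightly larger class of potentials. Its proof is given in Section~\ref{sec:minors}.

\begin{prop}\label{prop:key}
There are absolute constants $C_0\ge1$ and $0<c_0\le1/(2C_0)$ with the following property. Let $|\caX|\le N$, and let $W$ satisfy~\eqref{Wbound}. Let $v$ be centered Gaussian, with variances in $[\frac12,1]$ and off-diagonal covariances at most $\epsilon$ in absolute value. Let $f:\R^\caX\to[-1,1]^\caX$ be $\epsilon$-Lipschitz for the maximum norm, and
\[
H=W+\diag(v+f(v))\,.
\]
Let $\frac12\le s\le1-\frac1N$, $|E|\le3N^2$ and $\kappa(E)\le c_0$. Then there is an event $\Omega$ with $\p(\Omega^c)\le2^{-L/2}$, on which $H-E$ is invertible, such that for all $\eta\ge0$,
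\begin{align}
\E\,\one_\Omega D^+(A)&\le\prod_{y\in A}C_0p_y\,,\qquad(|A|\le2L)\,,\label{key1}\\
\E\,\one_\Omega\max\{|G_{xy}|,|G_{yx}|\}^s&\le C_0p_x\big(\delta_{xy}+Q(x,y)\big)+2^{-L}\,,\label{key2}
\end{align}
where $Q:=\sum_{\ell\ge1}(C_0K)^\ell$.
\end{prop}

\subsection{Tuning sites to resonance}\label{sec:tune}
Let $H$ be as in Definition~\ref{def:model}. Let $A$ have a fixed cardinality $r$, and decompose $v$ as in~\eqref{regression}. At $z=E$, the matrices $X^A$ and $\Sigma:=W_{A,A^c}X^A$ are functions of $t:=v_{A^c}-E$ alone.

Consider the set of $t$ for which $X^A$ exists and has all columns of $\ell^1$-norm at most $\frac14$. On this set $|\Sigma_{xx}|\le w$, and by~\eqref{twopoint} each $\Sigma_{xx}$ is $\frac1{16}$-Lipschitz for the maximum norm. Extend it to a $\frac1{16}$-Lipschitz function $\sigma_x:\R^{A^c}\to[-w,w]$. For $a\in\R^A$, let $\theta^*=\theta^*(E,a,v^\perp)$ be the solution of
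\begin{equation}\label{tune}
\theta_x+w_{xx}-E+\sigma_x(v^\perp+P\theta-E)=a_x\,,\qquad(x\in A)\,.
\end{equation}
By the contraction principle it exists, is unique, and is $1$-Lipschitz in $v^\perp$. If the columns of $X^A$ have $\ell^1$-norm at most $\frac14$ at $\theta=\theta^*$, then $T^A_{xx}=a_x$ for all $x\in A$. The next lemma shows that this is the typical case.

\begin{lem}\label{lem:tune}
Let $|E|\le3N^2$, $\kappa(E)\le c_0$, and $|E-w_{xx}|+|a_x|\le2\log N$ for $x\in A$. Evaluate $X^A$ and $T^A$ at $z=E$ and $\theta=\theta^*$. Then there is an event $\Omega$, depending on $v^\perp$ only, with $\p(\Omega^c)\le2^{-L/2}$, on which they exist, such that for distinct $x,y\in A$,
\[
\E\,\one_\Omega\|X^Ae_x\|_1^s\le C\kappa(E)+2^{-L/2}\,,\qquad\E\,\one_\Omega|T^A_{xy}|^s\le d_y^s\,Q(x,y)+2^{-L/2}\,.
\]
\end{lem}

\begin{proof}
The potential on $A^c$ is $v^\perp+f(v^\perp)$ with $f=P\theta^*$. We have $\|P\|_{\infty\to\infty}\le4r(\log N)^{-100}$ and $\|\theta^*\|_\infty\le2\log N+1$. So Proposition~\ref{prop:key} applies to $H_{A^c}$, and its kernel $Q$ is bounded by that of $H$. Insert~\eqref{key2} in
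\[
X^Ae_x=-(H_{A^c}-E)^{-1}W_{A^c,A}e_x\,,\qquad T^A_{xy}=w_{xy}-\sum_{x',y'\notin A}w_{xx'}(H_{A^c}-E)^{-1}_{x'y'}w_{y'y}\,.
\]
The claims follow from $|w_{xx'}|^sp_{x'}=K(x,x')$, $|w_{y'y}|^s\le d_y^sK(y',y)$ and $N^22^{-L}\le2^{-L/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $E\in J$. We have $\kappa(E)\le\kappa(0)$ and $w\le\|W\|\le\kappa(0)\to0$. Choose $b\to0$ with $b\ge1/\log N$ and $b^{10}\ge\kappa(0)$. At $z=E$, write $\varphi_x:=\varphi_x^{\{x\}}$ and $t_x:=T^{\{x\}}$, so that $(H-E)\varphi_x=t_xe_x$. Call $x$ \emph{good} if $\varphi_x$ exists and $\|\varphi_x-e_x\|\le b$. Define
\[
\xi_E:=\sum_\alpha\delta_{N(\mu_\alpha-E)}\,,\qquad\xi'_E:=\sum_{x\text{ good}}\delta_{Nt_x}\,.
\]
We first compute the factorial moments of $\xi_E'$. Fix bounded intervals $I_1,\dots,I_r$ of positive length. For $A=\{x_1,\dots,x_r\}$, let $\mathcal E$ be the event that every $x_i$ is good and $Nt_{x_i}\in I_i$.

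\emph{Upper bound.} Fix $v^\perp$. If $\theta,\theta'\in\mathcal E$, then~\eqref{twopoint} for the set $\{x_i\}$ gives
\[
|t_{x_i}(\theta)-t_{x_i}(\theta')-(\theta_{x_i}-\theta'_{x_i})|\le b^2\|\theta-\theta'\|_\infty\,.
\]
So $\theta\mapsto(t_{x_i})$ has a $(1-b^2)^{-1}$-Lipschitz inverse on $\mathcal E$, and the Lebesgue measure of $\mathcal E$ is at most $(1-b^2)^{-r}\prod_i(|I_i|/N)$. On $\mathcal E$ we have $\theta_{x_i}=E+o(1)$, and there the density of $\theta$ is $\rho(E)^r+o(1)$. Thus, uniformly in $A$ and $E$,
\begin{equation}\label{upper}
\p(\mathcal E)\le(1+o(1))\prod_i\frac{\rho(E)|I_i|}N\,.
\end{equation}

\emph{Lower bound.} The rows of $Q$ sum to at most $Cb^{10}$. Hence all but $o(N^r)$ tuples satisfy $Q(x_i,x_j)\le b^8/N$ for all $i\ne j$. Take such a tuple, and take $a$ with $|Na_{x_i}|\ge b$ and $[Na_{x_i}-b,Na_{x_i}+b]\subset I_i$ for all $i$. By Lemma~\ref{lem:tune} and Markov's inequality, at $\theta=\theta^*(E,a,v^\perp)$ we have
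\[
\|X^Ae_{x_i}\|_1\le b^2\,,\qquad T^A_{x_ix_i}=a_{x_i}\,,\qquad|T^A_{x_ix_j}|\le b^3/N\,,\qquad(i\ne j)\,,
\]
with probability $1-o(1)$, uniformly in $a$ and in the tuple. Then $(T^A)_{A\setminus\{x_i\}}$ has an inverse of norm $O(N/b)$. Eliminating the sites of $A\setminus\{x_i\}$ gives
\[
\varphi_{x_i}=\varphi^A_{x_i}+\sum_{j\ne i}O(b^2)\,\varphi^A_{x_j}\,,\qquad t_{x_i}=a_{x_i}+O(b^5/N)\,,
\]
so that $\mathcal E$ holds. For fixed $v^\perp$, the map $\theta\mapsto a$ in~\eqref{tune} is the identity plus an $o(1)$-Lipschitz map. Changing variables from $\theta$ to $a$, and using $\theta^*_{x_i}=E+o(1)$, we obtain asymptotic equality in~\eqref{upper}.

The factorial moments of $\xi'_E$ therefore converge to those of the Poisson process of intensity $\rho(E)$, and $\xi'_E$ converges to this process in distribution.

\emph{Comparison with the eigenvalues.} If $x$ is good, then $\|(H-E-t_x)\varphi_x\|\le b|t_x|$, so there is an eigenvalue within $b|t_x|$ of $E+t_x$. Since the limit of $\xi'_E$ is simple, the points of $\xi'_E$ in a bounded set give distinct eigenvalues with probability $1-o(1)$. Let $F\ge0$ be continuous with compact support, and $\Delta_E:=\xi_E(F)-\xi'_E(F)$. The negative part of $\Delta_E$ tends to zero in probability. It is at most $\xi'_E(F)$, which is bounded in $L^2$ by~\eqref{upper}, so it tends to zero in mean.

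On the other hand, $\|W\|\to0$ implies that the mean empirical eigenvalue distribution converges weakly to $\rho$. Hence $\int_J\E\,\xi_E(F)\,\dd E$ converges to $\int F\cdot\int_J\rho$, and so does $\int_J\E\,\xi'_E(F)\,\dd E$. It follows that $\int_J\E|\Delta_E|\,\dd E\to0$. For random $E$, the pairs $(E,\xi_E)$ and $(E,\xi'_E)$ thus have the same limit, and rescaling by $\rho(E)$ proves the theorem.\qed

\section{Estimates on the Minors of the Resolvent}\label{sec:minors}

In this section we prove Proposition~\ref{prop:key}. We work under its assumptions, write $\kappa=\kappa(E)$, and take $\eta>0$ until the last step. The analytic input is the following lemma, proved in Section~\ref{sec:det}.

\begin{lem}[Determinant average lemma]\label{lem:det}
Let $\caT$ be a Borel subset of a unit cube in $\R^k$. Let $M$ map $\caT$ to the Hermitian $k\times k$ matrices, with
\[
\|M(\theta)-M(\theta')\|\le(10k^4)^{-5}\|\theta-\theta'\|_\infty\,.
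\]
Then, for $\frac12\le s<1$ and an absolute constant $C$,
\[
\int_\caT|\det(\diag\theta+M(\theta))|^{-s}\,\dd\theta\le\Big(\frac C{1-s}\Big)^k.
\]
\end{lem}

\subsection{Tame sets}
We call $A$ \emph{tame} if $\|X^Ae_a\|_1\le1$ for all $a\in A$. This depends on $v$ and $z$. The set $\caX$ is always tame.

\begin{lem}\label{lem:tame}
If $|A|\le10L^2$, then $\E\,D(A)\one(A\text{ tame})\le\prod_{y\in A}C_1p_y$, with an absolute constant $C_1$.
\end{lem}

\begin{proof}
We first remove the sites whose energy is far from $E$. Let $A$ be tame, and set
\[
B:=\{y\in A:|h_{yy}-E|<d_y/2\}\,,\qquad Y:=A\setminus B\,.
\]
Write $T=T^A=\Delta+M'$, with $\Delta=\diag(h_{yy}-z)$ and $M'_{ya}=\sum_{x\ne y}w_{yx}\varphi^A_a(x)$. Since $\sum_{y\ne x}|w_{yx}|/d_y\le\kappa$ and $\|\varphi_a^A\|_1\le2$, we have $\|\Delta_Y^{-1}M'_{Y,A}\|_{1\to1}\le4\kappa\le\frac14$ for small $c_0$. Therefore
\[
|\det T_Y|\ge\prod_{y\in Y}\frac{d_y}4\,,\qquad\|T_Y^{-1}T_{Y,B}\|_{1\to1}\le\frac13\,.
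\]
Moreover $\det G_A=\det G_B/\det T_Y$, and for $b\in B$,
\[
\varphi^B_b=\varphi_b^A-\sum_{y\in Y}(T_Y^{-1}T_{Y,B})_{yb}\,\varphi^A_y\,.
\]
Consequently $D(A)\le D(B)\prod_{y\in Y}4p_y$, and
\begin{equation}\label{near}
\|X^Be_b\|_1\le2\,,\qquad|v_b|\ge d_b/2-2\,,\qquad(b\in B)\,.
\end{equation}
There are $2^{|A|}$ choices of $B$. So it suffices to bound $\E D(B)$ on the event~\eqref{near} by $\prod_{b\in B}Cp_b$, for a fixed nonempty $B$.

Let $k=|B|$, apply~\eqref{regression} to $B$, and fix $v^\perp$. Let $\caT$ be the set of $\theta=v_B$ satisfying~\eqref{near}. On $\caT$ we have $\|X^B\|\le2\sqrt k$. By~\eqref{twopoint}, the map $M(\theta):=\re T^B-\diag\theta$ is Lipschitz on $\caT$ with constant $\epsilon+4k(4k\epsilon+\epsilon)$. This is at most $(10k^4)^{-5}$, because $k^{22}\le C(\log N)^{88}$. Since $\im T^B$ is negative definite, $|\det T^B|\ge|\det\re T^B|$. Now apply Lemma~\ref{lem:det} on each lattice unit cube and sum with the Gaussian weights. The second condition in~\eqref{near} makes the sum of the weights at most $\prod_{b\in B}C/d_b$.
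\end{proof}

\subsection{Expansion in forests}
A \emph{forest on $A$} is a collection of disjoint rooted trees with vertices in $\caX$, one rooted at each $a\in A$, together with an ordering of the children of every vertex. We write $|F|$ for its number of edges and $\caX_F$ for its vertex set. Its \emph{shape} is obtained by forgetting which elements of $\caX$ the non-root vertices are. A shape is determined by the numbers of children listed in depth-first order, so there are at most $2^{|A|+2j}$ shapes with $j$ edges.

\begin{lem}\label{lem:forest}
For every $A$ and every realization of $v$,
\begin{equation}\label{forest}
D^+(A)\le2^{|A|}\sum_{F\text{ on }A}2^{|F|}\omega(F)D(\caX_F)\one(\caX_F\text{ tame})\,.
\end{equation}
\end{lem}

\begin{proof}
A \emph{marked} forest is a forest together with a subset of its edges. The sum in~\eqref{forest}, which we call $\Psi(A)$, is the sum of $\omega(F)D(\caX_F)\one(\caX_F\text{ tame})$ over marked forests.

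Let $\gamma$ be a self-avoiding path of positive length that starts at $a\in A$ and otherwise avoids $A$. Let $F'$ be a marked forest on $A\cup\gamma$. Make each vertex of $\gamma$ after $a$ the first child of its predecessor, and among the edges of $\gamma$ mark only the last one. This produces a marked forest on $A$ of weight $\omega(\gamma)\omega(F')$. For fixed $a$ the construction is injective, since $\gamma$ is recovered by following first children from $a$ up to the first marked edge. Hence
\begin{equation}\label{graft}
\sum_{\gamma\text{ from }a}\omega(\gamma)\Psi(A\cup\gamma)\le\Psi(A)\,.
\end{equation}

We show that $D(A)\le\Psi(A)$ by downward induction on $|A|$. If $A$ is tame, use the forest with no edges. Otherwise there is an $a\in A$ with $\sum_{y\notin A}|X^A_{ya}|^s>1$. By Cramer's rule,
\[
|X^A_{ya}|=|\det G_{(A\setminus\{a\})\cup\{y\},A}|\,/\,|\det G_A|\,.
\]
Lemma~\ref{lem:paths} then gives $D(A)\le\sum_{\gamma\text{ from }a}\omega(\gamma)D(A\cup\gamma)$, and~\eqref{graft} completes the induction.

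Finally, \eqref{CB} and Lemma~\ref{lem:paths} give $D^+(A)\le\sum_\Pi\omega(\Pi)\Psi(A\cup\Pi)$, summed over all systems of disjoint paths that start in $A$ and otherwise avoid $A$. For each of the $2^{|A|}$ sets of starting points, repeated use of~\eqref{graft} bounds the sum by $\Psi(A)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
For an ordered rooted tree $\tau$ with $|\tau|\ge1$ edges, let
\[
Z_\tau(\eta):=\sum_F\omega(F)\,D^+(\caX_F\setminus\{\text{root}\})\,.
\]
The sum is over all injective labelings $F$ of the vertices of $\tau$, including the root, by elements of $\caX$. Define
\[
\Omega(\eta):=\big\{\|G\|^s\le2^L,\ \ Z_\tau(\eta)\le2^L64^{-|\tau|}\ \text{ for }1\le|\tau|\le2L\big\}\,.
\]
These events increase with $\eta$. The event $\Omega(N^4)$ always holds, since $Z_\tau(N^4)\le N^{|\tau|+1}N^{-2|\tau|}$.

\emph{Step 1: large trees.} We claim that on $\Omega(2\eta)$,
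\begin{equation}\label{alltrees}
\|G(E+\ii\eta)\|^s\le2^{L+1}\,,\qquad Z_\tau(\eta)\le2^L16^{-|\tau|}\quad\text{for all }\tau\,.
\end{equation}
Halving $\eta$ gives the first bound, and also $Z_\tau(\eta)\le2^L32^{-|\tau|}$ for $|\tau|\le2L$. If $|\tau|>2L$, choose a vertex farthest from the root among those with at least $L$ edges below them. Each branch hanging from this vertex has at most $L$ edges, so some union of these branches has between $L$ and $2L$ edges. Remove this union and repeat. We obtain at most $|\tau|/L+1$ rooted trees with at most $2L$ edges each. They partition both the edges and the non-root vertices of $\tau$. By~\eqref{CB}, $Z_\tau$ is at most the product of the corresponding sums for the pieces, which is at most $2^{|\tau|+L}32^{-|\tau|}$.

\emph{Step 2: expectation of small minors.} Let $1\le r=|A|\le2L$. In~\eqref{forest}, consider first the forests with at most $8L^2$ edges. Apply Lemma~\ref{lem:tame}, and for each shape sum over the non-root vertices, starting from the leaves. Every edge gives a factor at most $C_1\kappa$. For small $c_0$, the expected contribution is at most
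\[
4^r\sum_{j\ge0}(8C_1\kappa)^j\prod_{y\in A}C_1p_y\le2\cdot4^r\prod_{y\in A}C_1p_y\,.
\]
For the other forests we use no averaging. By~\eqref{CB}, $D(\caX_F)$ is at most $D^+(A)$ times the product of $D^+$ over the sets of non-root vertices of the $r$ trees. On $\Omega(2\eta)$, a shape with $j$ edges therefore has $\sum_F\omega(F)D(\caX_F)\le2^{(L+1)r}2^{Lr}16^{-j}$, by~\eqref{alltrees}. These forests contribute at most
\[
2^{(2L+3)r}\sum_{j>8L^2}2^{-j}\le2^{-3L^2}\le\prod_{y\in A}p_y\,,
\]
where we used $d_y\le5N^2\le2^L$. Thus, with an absolute constant $C_2$,
\begin{equation}\label{boot}
\E\,\one_{\Omega(2\eta)}D^+(A)\le\prod_{y\in A}C_2p_y\qquad\text{at }z=E+\ii\eta\,.
\end{equation}

\emph{Step 3: continuity argument.} By~\eqref{boot}, $\E\,\one_{\Omega(2\eta)}Z_\tau(\eta)\le N(C_2\kappa)^{|\tau|}$ for $|\tau|\le2L$. Also $\|G\|^s\le\sum_xD^+(\{x\})$ and $p_x\le N$. There are at most $4^j$ ordered rooted trees with $j$ edges. For small $c_0$, Markov's inequality gives
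\[
\p\big(\Omega(2\eta)\setminus\Omega(\eta)\big)\le2^{-L}\Big(C_2N^2+N\sum_{j\ge1}(256\,C_2\kappa)^j\Big)\le CN^22^{-L}\,.
\]
Set $\eta_*:=N^42^{-4L}$ and $\Omega:=\Omega(\eta_*)$. Summing over $4L$ halvings, we get $\p(\Omega^c)\le2^{-L/2}$.

On $\Omega$ we have $\|G(E+\ii\eta_*)\|\le2^{2L}$, while $\eta_*\le2^{-3L}$. Hence $E$ is at distance at least $\eta_*$ from the spectrum. For every $\eta\ge0$, the matrix $G^*G$ is then at most twice its value at $\eta_*$. So~\eqref{key1} follows from~\eqref{boot}, and Step~1 shows that~\eqref{alltrees} holds on $\Omega$ for all $\eta\ge0$.

Finally, by Lemma~\ref{lem:paths}, both $|G_{xy}|^s$ and $|G_{yx}|^s$ are at most $\sum_\gamma\omega(\gamma)D^+(\gamma)$, summed over self-avoiding paths from $x$ to $y$. For paths with fewer than $2L$ edges we use~\eqref{key1}. By~\eqref{alltrees}, the other paths contribute at most $2^{2L+1}\sum_{j\ge2L}16^{-j}\le2^{-L}$ on $\Omega$. This proves~\eqref{key2}.\qed

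\section{Determinant Average Lemma}\label{sec:det}

If $M$ is constant, Lemma~\ref{lem:det} follows by integrating the pivots of Gaussian elimination one at a time. In general, the variation of $M$ can be much larger than the small eigenvalues of $\diag\theta+M$. We will order the coordinates so that, when a pivot is integrated, the earlier coordinates already determine $M$ to a precision finer than that pivot.

\subsection{Preliminaries}
The next lemma uses nested determinantal samples, as in the work of Shah and Urschel on pivoting~\cite{SU}.

\begin{lem}\label{lem:nested}
Let $\caH_1\supset\caH_2\supset\cdots$ be subspaces of $\C^k$. Then there are sets $\{1,\dots,k\}\supset S_1\supset S_2\supset\cdots$ with
\begin{equation}\label{nested}
|S_m|=\dim\caH_m\,,\qquad\|\psi\|\le k^{3/2}\|\psi|_{S_m}\|\quad\text{for all }\psi\in\caH_m\,.
\end{equation}
\end{lem}

\begin{proof}
Let the columns of a $k\times d$ matrix $O$ be an orthonormal basis of a subspace, and let $O[S]$ consist of the rows in $S$. The determinantal measure of the subspace gives a set $S$ of size $d$ the probability $|\det O[S]|^2$. Under this measure, Cramer's rule gives
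\[
\E\|O\,O[S]^{-1}\|_{\mathrm{HS}}^2\le d+d(k-d)\le k^2\,.
\]
By a theorem of Lyons~\cite[Theorem 6.2]{Ly}, the determinantal measure of a subspace is stochastically dominated by that of any larger subspace. By Strassen's theorem, samples for the distinct $\caH_m$ can then be coupled so that they are nested. There are at most $k$ distinct nonzero $\caH_m$. Hence in some realization the sum of the squared norms above is at most $k^3$.
\end{proof}

Set $\Lambda:=10k^4$ and $r_m:=\Lambda^{-m}$. For a Hermitian $k\times k$ matrix $B$, let $\caH_m$ be its spectral subspace for $[-r_m,r_m]$, and choose $(S_m)_{m\ge1}$ as in~\eqref{nested}. For each $y\in S_m$ there is then a vector
\begin{equation}\label{psi}
\psi_{m,y}\in\caH_m\,,\qquad\psi_{m,y}|_{S_m}=e_y\,,\qquad\|\psi_{m,y}\|\le k^{3/2}\,.
\end{equation}

\begin{lem}\label{lem:invert}
For each $m\ge1$ there is a set $U_m$ with $S_m^c\subset U_m\subset S_{m+1}^c$ such that all eigenvalues of $B_{U_m}$ exceed $r_{m+2}/2$ in absolute value.
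\end{lem}

\begin{proof}
Let $\eta=r_{m+2}/2$. Among the sets between $S_m^c$ and $S_{m+1}^c$, let $U$ maximize $r_m^{-|U|}|\det(B_U-\ii\eta)|$. Suppose that $B_U$ has a unit eigenvector $\phi$ with eigenvalue in $[-\eta,\eta]$, and extend $\phi$ by zero. Then $\im(B_U-\ii\eta)^{-1}\ge\phi\phi^*/(2\eta)$.

Removing a point $y\in U\cap S_m$ multiplies the maximized quantity by $r_m|(B_U-\ii\eta)^{-1}_{yy}|\ge\Lambda^2|\phi(y)|^2$. Hence $|\phi(y)|\le1/\Lambda$ on $S_m$. Adding a point $y\in S_{m+1}^c\setminus U$ multiplies it by at least $|(B\phi)(y)|^2/(2\eta r_m)$, as one sees from the imaginary part of the Schur complement. Hence $|(B\phi)(y)|\le r_{m+1}$ for these $y$. The same bound holds on $U$ by the eigenvalue equation.

For $y\in S_{m+1}$, pairing $B\phi$ with $\psi_{m+1,y}$ now gives $|(B\phi)(y)|\le(k^{3/2}+k^2)r_{m+1}$. Altogether $\|B\phi\|\le2k^{5/2}r_{m+1}$. So the distance from $\phi$ to $\caH_m$ is at most $\delta:=2k^{5/2}/\Lambda=\frac15k^{-3/2}$. Also $\|\phi|_{S_m}\|\le\delta$. Applying~\eqref{nested} to the projection of $\phi$ onto $\caH_m$, we get $1-\delta\le2\delta k^{3/2}=\frac25$, which is false.
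\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}
Write $B(\theta):=\diag\theta+M(\theta)$.

\emph{Step 1: confinement.} Suppose that $\theta,\theta'\in\caT$ admit the same set $S_m$ and agree outside it. For $y\in S_m$, let $\psi,\psi'$ be the vectors~\eqref{psi} for $B(\theta)$ and $B(\theta')$. Then
\[
\langle\psi,(B(\theta)-B(\theta'))\psi'\rangle=\theta_y-\theta_y'+\langle\psi,(M(\theta)-M(\theta'))\psi'\rangle\,.
\]
In absolute value, the left side is at most $2k^3r_m$ and the last term is at most $\frac12\|\theta-\theta'\|_\infty$. Hence
\begin{equation}\label{confine}
\|\theta-\theta'\|_\infty\le4k^3r_m\le r_{m-1}\,.
\end{equation}
If $B(\theta)$ is singular, the sets $S_m$ stabilize at a nonempty set $S$. By~\eqref{confine}, such a $\theta$ is determined by $S$ and $\theta_{S^c}$. These $\theta$ form a null set, which we discard.

\emph{Step 2: cells.} For the remaining $\theta$, the sets $\emptyset=:U_0\subset U_1\subset\cdots$ from Lemma~\ref{lem:invert} exhaust $\{1,\dots,k\}$. We say that $y$ has \emph{level} $m$ if $y\in U_{m+1}\setminus U_m$. Such a $y$ lies in $S_m$ (if $m\ge1$) and not in $S_{m+2}$. So at most $2^k$ chains $(S_m)$ are compatible with a given assignment of levels.

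Fix both chains. The corresponding \emph{cell} is the Borel set of $\theta\in\caT$ for which they satisfy~\eqref{nested} and the conclusion of Lemma~\ref{lem:invert}. We bound the integral over an arbitrary compact subset $\mathcal C$ of the cell.

For each $m\ge0$ and each value of $\theta_{U_m}$ that occurs in $\mathcal C$, let $\theta^m$ be the lexicographically smallest point of $\mathcal C$ with this value. By~\eqref{confine}, $\|\theta-\theta^m\|_\infty\le\varrho_m:=\min\{1,r_{m-1}\}$ for $\theta\in\mathcal C$. Set
\[
B^m:=\diag\theta+M(\theta^m)-\ii r_{m+4}\,.
\]
Then $\|B^m-B\|\le2r_{m+4}$ on $\mathcal C$. The inverses of $B_{U_m}$ and $B_{U_{m+1}}$ have norm at most $2/r_{m+3}$. So replacing $B$ by $B^m$ changes the absolute value of each of their determinants by a factor between $(1-4/\Lambda)^k\ge\frac12$ and $(1+4/\Lambda)^k\le2$. At most $k$ levels are occupied, and therefore on $\mathcal C$,
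\[
|\det B|^{-s}\le4^k\prod_{m\ge0}F_m\,,\qquad F_m:=\Big|\frac{\det B^m_{U_m}}{\det B^m_{U_{m+1}}}\Big|^s\prod_{y\text{ of level }m}\one(|\theta_y-\theta_y^m|\le\varrho_m)\,.
\]
We set $F_m=0$ if $\theta_{U_m}$ does not occur in $\mathcal C$.

\emph{Step 3: integration.} The function $F_m$ depends only on $\theta_{U_{m+1}}$, and $\theta^m$ depends only on $\theta_{U_m}$. Add the points of level $m$ to $U_m$ one at a time. By the Schur complement formula, the ratio in $F_m$ is $\prod_y|\theta_y-\zeta_y|^{-s}$, where $\zeta_y$ depends only on earlier coordinates and $\im\zeta_y\ge r_{m+4}$. We integrate the coordinates in reverse order. Each coordinate of level $m$ gives a factor at most
\[
J_m:=2r_{m+4}^{1-s}+2\int_{r_{m+4}}^{\varrho_m}t^{-s}\,\dd t\,.
\]
Every $t\in(0,1)$ lies in at most six of these intervals of integration, so $\sum_mJ_m\le C/(1-s)$. The sum over all cells is at most $4^k2^k(\sum_mJ_m)^k$, which proves the lemma.\qed

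\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Changing $E$ by at most one changes each $d_y$ by at most a factor two. We use this without further comment.

\subsection{Proof of Theorem~\ref{thm:local}: Inequality~\eqref{correlator}}
We apply Proposition~\ref{prop:key} with $f=0$ and the exponent $s':=(1+s)/2$. The kernel $K'$ for this exponent satisfies $K'\le2K$. Let $0<\eta\le1$, and set $Y:=G^*G$ at $z=E'+\ii\eta$. By the Cauchy--Schwarz inequality,
\[
\sum_{|\mu_\alpha-E|\le1}|u_\alpha(x)u_\alpha(y)|\le C\int_{E-1}^{E+1}\sum_\alpha\frac{\eta\,|u_\alpha(x)u_\alpha(y)|}{|\mu_\alpha-z|^2}\,\dd E'\le C\int_{E-1}^{E+1}\eta\sqrt{Y_{xx}Y_{yy}}\,\dd E'\,.
\]
We have $\sqrt{Y_{xx}Y_{yy}}\le|Y_{xy}|+(\det Y_{\{x,y\}})^{1/2}$ and $2\ii\eta Y=G-G^*$. Since $\|G\|\le1/\eta$, the last integrand is at most $1/\eta$, and also at most
\[
\eta^{s'-1}\max\{|G_{xy}|,|G_{yx}|\}^{s'}+\eta^{2s'-1}(\det Y_{\{x,y\}})^{s'/2}\,.
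\]
Let $q:=\sum_{\ell\ge1}(2C_0K')^\ell(x,y)$, which is at most one if $c$ is small. By~\eqref{key1} and~\eqref{key2}, the left side of~\eqref{correlator} is at most
\[
C(1-s)^{-2}\big(\eta^{s'-1}q+\eta^s\big)+C\eta^{-1}2^{-L/2}\,.
\]
Choose $\eta^{s'}=\max\{q,2^{-L/4}\}$. Since $s'\ge\frac34$ and $s/s'\ge\frac23$, the bound becomes $C(1-s)^{-2}(q^{s/s'}+2^{-L/6})$. Writing $q$ as a sum over walks and using subadditivity, we get $q^{s/s'}\le\sum_{\ell\ge1}(CK)^\ell(x,y)$.\qed

\subsection{Proof of Theorem~\ref{thm:local}: Inequality~\eqref{center}}
We use Subsection~\ref{sec:tune} with $A=\{x\}$ and $a=0$. For fixed $v^\perp$, equation~\eqref{tune} shows that $E\mapsto\theta^*(E)$ is an increasing bijection of $\R$ with difference quotients in $[\frac12,2]$, and that $|\theta^*(E)+w_{xx}-E|\le w$. If $v_x=\theta^*(E)$ and $\|X^Ae_x\|_1\le\beta$, then $T^A=0$. In that case $\varphi^A_x$ is an eigenvector with eigenvalue $E$, and $x$ is a $\beta$-center.

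The event $|v_x|>\log N$ has probability $o(N^{-10})$. On its complement we change variables from $v_x$ to $E$. The remaining probability in~\eqref{center} is at most
\[
\int2\rho_w(E-w_{xx})\,\p\big(\|X^Ae_x\|_1\le\beta\text{ fails at }\theta^*(E)\big)\,\dd E\,,
\]
integrated over those $E\in I+[-w,w]$ with $|E-w_{xx}|\le2\log N$. By Lemma~\ref{lem:tune}, the probability in the integrand is at most $C\beta^{-1}(\kappa+2^{-L/2})$.\qed

\subsection{Applications}
\begin{proof}[Proof of Theorem~\ref{thm:spin}, parts (1) and (3)]
Take $s=1-1/\log n$. Then
\[
\kappa(E)=n\log n\Big(\frac\Gamma{1+|E|}\Big)^s\le\mathrm e^2\Big(\frac{\Gamma n\log n}{1+|E|}\Big)^s.
\]
The first claim of~(1) follows from~\eqref{center} with $I=[-2N^2,2N^2]$ and $\beta=\frac14$. If $\Gamma n\log n\to0$, we let $\beta\to0$ slowly, and Theorem~\ref{thm:main} applies as well.

For~(3), take $I=[E,E+1]$, so that $\kappa\to0$. Since $w(E+2)=\Gamma(E+2)$ is bounded, the integral in~\eqref{center} is at most $C\,\p(v_x\in I)$. Also $\p(v_x\in I)\ge N^{-2}$. Divide by this probability and let $\beta\to0$ slowly.
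\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fermions}]
With probability $1-o(1)$, every interval of length $M^{-1/2}$ contains at most $C\sqrt M$ of the $\nu_a$. Condition on such $(\nu_a)$ and on $(\mathrm w_{ab})$. Then $H/U$ satisfies Definition~\ref{def:model} with $N=\binom Mn\in[M,2^M]$.

Let $y$ be obtained from $x$ by moving a particle from $a$ to $b$. Since $|\mathrm w_{bb}|\le U$, there is a number $\nu$, depending on $x$, $a$ and $E$ but not on $b$, such that
\[
\frac{|w_{xy}|}{d_y}\le\frac C{\lambda\sqrt M\,(M^{-1/2}+|\nu_b-\nu|)}\,.
\]
With $s=1-1/\log M$, summing over $a$ and $b$ gives $\kappa(E)\le CnM(\log M)^2(\lambda\sqrt M)^{-s}$ for all $E$. This tends to zero, and~\eqref{center} applies.
\end{proof}

\appendix
\section{The regime $\Gamma n\to\infty$}

In this appendix we prove part~(2) of Theorem~\ref{thm:spin}. Let $\gamma:=n\Gamma^2$, so that $\Gamma\ll\gamma\ll1$. Fix $\delta\in(0,1)$ and $E_0\ge1$, and put $\eta:=\delta\gamma$. We show that the self-energy of $x$ has imaginary part $\pi\rho(E)\gamma$ to leading order, as predicted by Fermi's golden rule. The spectral theorem and Plancherel's identity give
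\[
R_x\le R(\eta):=2\eta\int_0^\infty\mathrm e^{-2\eta t}|\langle e_x,\mathrm e^{-\ii tH}e_x\rangle|^2\,\dd t=\frac\eta\pi\int|G_{xx}(E+\ii\eta)|^2\,\dd E\,.
\]

\emph{Step 1: decoupling.} Apply~\eqref{regression} to the ball $A$ of radius two around $x$. Write $v_A=\mathrm{Cov}(v_A)^{1/2}g$ with $g$ standard Gaussian, and let $v':=(g,v^\perp)$. Then $\E\|v-v'\|_\infty\le Cn^{-97}$. Replacing $v$ by $v'$ changes $R(\eta)$ by at most $\|v-v'\|_\infty/\eta$, and $\eta\ge\delta/n$. We may therefore assume that the $v_y$, $y\in A$, are independent of each other and of the rest of the potential.

Write $\varphi:=\varphi_x^{\{x\}}$, so that $G_{xx}=(v_x-z-\Sigma)^{-1}$ with $\Sigma:=-\Gamma\sum_y\varphi(y)$. Here and below $y$ runs over the neighbors of $x$. Define $\tau_y$ and $\sigma_y$ by $T^{\{x,y\}}_{yx}=\tau_y$ and $T_{yy}^{\{x,y\}}=v_y-z-\sigma_y$. Then
\begin{equation}\label{cavity}
\varphi=\varphi_x^{\{x,y\}}+\varphi(y)\varphi_y^{\{x,y\}}\,,\qquad\varphi(y)=\frac{-\tau_y}{v_y-z-\sigma_y}\,,\qquad\|\varphi_y^{\{x,y\}}\|^2=1+\frac{\im\sigma_y}\eta\,.
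\end{equation}
The numbers $\tau_y,\sigma_y$ and the two vectors $\varphi^{\{x,y\}}_x,\varphi^{\{x,y\}}_y$ do not depend on $v_y$.

Let $[\,\cdot\,]:=\E\int_{-E_0}^{E_0}\cdot\,\dd E$. In Steps~2 and~3, constants may depend on $\delta$ and $E_0$. Both $\Sigma$ and $\sigma_y$ are Stieltjes transforms of measures of mass at most $\gamma$, and $\|\varphi\|^2=1+\im\Sigma/\eta$. Hence
\begin{equation}\label{apriori}
|\sigma_y|\le\frac1\delta\,,\qquad[\,|\sigma_y|^2]\le\frac{\pi\gamma}\delta=o(1)\,,\qquad\int_{-E_0}^{E_0}\|\varphi\|^2\,\dd E\le C\,.
\end{equation}

\emph{Step 2: the effective hopping.} We claim that
\begin{equation}\label{tau}
\sum_y[\,|\tau_y-\Gamma|^2]=o(\gamma)\,.
\end{equation}
Let $y'$ run over the sites at distance two from $x$, and set $q_{y'}:=(v_{y'}-E)^2+\gamma$. Each $y'$ has two neighbors at distance one from $x$, and each site at distance three has three neighbors $y'$. So $\sum_{y'}|(W\varphi)(y')|^2\le6\gamma\|\varphi\|^2$. The equation $(v_{y'}-z)\varphi(y')=-(W\varphi)(y')$ then gives $\sum_{y'}q_{y'}|\varphi(y')|^2\le7\gamma\|\varphi\|^2$.

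Put $t_y:=(W\varphi)(y)=\Gamma+\Gamma\sum_{y'\sim y}\varphi(y')$. By the Cauchy--Schwarz inequality,
\[
\sum_y|t_y-\Gamma|^2\le14\gamma\|\varphi\|^2\,\sup_{y,E}\frac1n\sum_{y'\sim y}\frac\gamma{q_{y'}}\,.
\]
The supremum is at most one. It tends to zero in probability by the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound over $y$, since $\gamma/q_{y'}$ has mean $O(\sqrt\gamma)$ and total variation two as a function of $v_{y'}$. Thus $\sum_y[\,|t_y-\Gamma|^2]=o(\gamma)$.

By~\eqref{cavity}, $\tau_y=t_y(1-\sigma_y/(v_y-z))$. The event $|v_y-E|\ge1$ has probability at least $\frac14$ and is independent of $\tau_y$. On it, $|\tau_y-\Gamma|\le C|t_y-\Gamma|+\Gamma|\sigma_y|$. Together with~\eqref{apriori}, this proves~\eqref{tau}.

\emph{Step 3: fluctuation averaging.} Let $\E_y$ be the expectation over $v_y$. Let $m$ be the Stieltjes transform of $\rho$, which is bounded and uniformly continuous on the closed upper half-plane. We have $\E_y\varphi(y)=-\tau_y\,m(z+\sigma_y)$. By~\eqref{apriori} and~\eqref{tau},
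\[
\Big[\,\Big|\Gamma\sum_y\E_y\varphi(y)+\gamma\,m(E)\Big|\,\Big]=o(\gamma)\,.
\]
For the remainder we use the second moment form of the fluctuation averaging of~\cite{EKYY,LS}. The operators $1-\E_y$ are commuting orthogonal projections. Applying both projections to both factors of each cross term, and then using~\eqref{cavity}, we get
\[
\E\Big|\sum_y(1-\E_y)\varphi(y)\Big|^2\le\sum_y\E\|(1-\E_y)\varphi\|^2\le\sum_y\E\,|\varphi(y)|^2\|\varphi_y^{\{x,y\}}\|^2\le\frac C\eta\sum_y\E|\tau_y|^2\,.
\]
In the last step we used $\E_y|v_y-z-\sigma_y|^{-2}\le C/(\eta+\im\sigma_y)$. By~\eqref{tau}, the integral of the right side over $[-E_0,E_0]$ is bounded. The remainder thus contributes $O(\Gamma)=o(\gamma)$ to $\Sigma$, and we conclude that
\[
[\,|\Sigma/\gamma-m(E)|\,]\to0\,.
\]

\emph{Step 4: conclusion.} Averaging over $v_x$ gives $\eta\,\E_x|G_{xx}|^2\le C\eta/(\eta+\im\Sigma)$. For $|E|>E_0$ we use $\eta|G_{xx}|^2\le\im G_{xx}$, together with the fact that the spectral measure of $e_x$ has mean second moment $1+\gamma$. Since $\im m(E)=\pi\rho(E)$, we obtain
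\[
\limsup_{n\to\infty}\E R_x\le C\int_{-E_0}^{E_0}\frac{\delta}{\delta+\pi\rho(E)}\,\dd E+\frac C{E_0}\,,
\]
with an absolute constant $C$. Letting $\delta\to0$ and then $E_0\to\infty$ completes the proof.\qed

\end{document}
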